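\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Dv}{\operatorname{div}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Y}{\mathcal Y}
\newcommand{\RR}{\mathcal R}
\newcommand{\ep}{\varepsilon}
\newcommand{\sfs}{\mathsf s}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Compressible flow of liquid crystals with bounded density]
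{Compressible Flow of Liquid Crystals with Bounded Density:
Global Solution in the Optimal Range of Critical Besov Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compressible nematic liquid crystals in $\R^3$. A unique global solution is constructed when the density is close to a constant in $L^\infty$, with no regularity, and the momentum and the gradient of the director are small in $B^{3/p-1}_{p,2}$ for some $p<\infty$. We also assume that the potential of the momentum is small in $L^\infty$, and we impose a condition at large scales which admits acoustic data in $\dot H^s$ for every $s<1$. The range of critical spaces is optimal: if $p=\infty$, if the summation index exceeds $2$, or if the condition on the potential is dropped, then smallness of the data gives no bound on the density, even for a short time.
\end{abstract}

\maketitle

\section{Introduction}

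A nematic liquid crystal flows like a fluid while its molecules keep a preferred direction. In the simplified Ericksen--Leslie model (see \cite{Lin,HWW}), a compressible flow of this kind obeys
\begin{equation}\label{e1}
\begin{cases}
\partial_t\rho+\Dv(\rho u)=0,\\
\partial_t(\rho u)+\Dv(\rho u\otimes u)-\A u+\nabla P(\rho)
 =-\Dv\big(\nabla d\odot\nabla d-\tfrac12|\nabla d|^2I\big),\\
\partial_td+u\cdot\nabla d=\Delta d+|\nabla d|^2d,
\end{cases}
\end{equation}
for $t>0$ and $x\in\R^3$. The unknowns are the density $\rho$, the velocity $u$ and the director $d\in S^2$, and $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$. The viscosity operator is $\A=\mu\Delta+(\mu+\lambda)\nabla\Dv$, with $\mu>0$ and $\nu=2\mu+\lambda>0$. The pressure is smooth on $(0,\infty)$ and $P'(1)>0$. We prescribe
\begin{equation}\label{ic}
(\rho,\rho u,d)|_{t=0}=(\rho_0,m_0,d_0).
\end{equation}
For constant $d$, \eqref{e1} is the barotropic Navier--Stokes system.

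For the incompressible model, Wang \cite{W} proved global well-posedness when $\|u_0\|_{BMO^{-1}}+[d_0]_{BMO}$ is small. The known compressible results in critical spaces need much more regularity. Following Danchin \cite{D}, Hu and Wu \cite{HW} obtained a unique global solution of \eqref{e1} if, for a constant $\hat d\in S^2$,
\begin{equation}\label{HWc}
\|(\rho_0-1,d_0-\hat d)\|_{\dot B^{1/2}_{2,1}\cap\dot B^{3/2}_{2,1}}+\|u_0\|_{\dot B^{1/2}_{2,1}}\ll1 .
\end{equation}
Bie, Cui, Wang and Yao \cite{BCWY} removed the $\dot B^{1/2}_{2,1}$ condition on the director. See \cite{BWY} for $L^p$-based spaces and \cite{ZC} for large bulk viscosity.

For the Navier--Stokes system, the high frequencies of $(\rho_0-1,u_0)$ may be taken in $\dot B^{3/p}_{p,1}\times\dot B^{3/p-1}_{p,1}$ with $p\le4$ \cite{CD,CMZ,Ha}, and with $p<6$ by the work of Guo, Song and Yang \cite{GSY}. The problem is ill-posed in these spaces for $p\ge6$ \cite{CMZ2,IO}. At low frequencies, Fang, Zhang and Zi \cite{FZZ} allowed the acoustic part of the data to lie in $\dot B^s_{2,1}$ for $s\le3/4$. In all these results the density is continuous. Solutions with discontinuous density go back to Hoff \cite{Ho}. Their uniqueness is known for a linear pressure law or under additional regularity \cite{Ho2,DFP,DM}. Uniqueness with bounded density was also proved by Szlenk \cite{Sz} for the Stokes approximation, and recently by Pescatore and Violini \cite{PV} in dimension two. We know of no such result for the full three-dimensional system with a general pressure.

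System \eqref{e1} is invariant under
\[
(\rho,u,d)\mapsto(\rho,lu,d)(l^2t,lx),\qquad P\mapsto l^2P,
\]
so we may assume $P'(1)=1$. This scaling suggests taking $\rho_0$ in $L^\infty$ and $(m_0,\nabla d_0)$ in $B^{3/p-1}_{p,r}$. We determine exactly which of these spaces can be used: \emph{the small data theorem holds if $p<\infty$ and $r\le2$, and fails in all other cases} (Theorems \ref{MT} and \ref{ST}). In particular, the director may be taken in $\dot H^{3/2}$, a space set aside in \cite{HW}, whereas Wang's condition does not control the density. The solution is unique, although the density is only bounded and the velocity need not be Lipschitz. At low frequencies we reach every $s<1$. There is no conflict with \cite{CMZ2,IO}, since we prescribe the momentum and do not measure the density in $\dot B^{3/p}_{p,1}$.

Several of our tools are borrowed. The effective velocity comes from \cite{Ho,Ha}, and we use it in the form of \cite{DFP}. The quantity $\nu\log\rho+\Delta^{-1}\Dv(\rho u)$ appears in \cite{Li,De}. Time-weighted maximal regularity was applied to rough densities in \cite{HPZ}. At low frequencies we combine the momentum formulation, as in \cite{GSY}, with Strichartz estimates, as in \cite{FZZ}. For uniqueness we compare two flows, in the spirit of \cite{Ho2,Lo,CDL,Sz}, and conclude by Yudovich's argument \cite{Yu}.

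Section 2 contains the function spaces. In Section 3 we rewrite the system and state the results. Section 4 treats the linearized system, Section 5 global existence, and Section 6 uniqueness. The counterexamples are given in Section 7.

\section{Preliminaries}

We write $A\lesssim B$ for $A\le CB$, $\|\cdot\|_l$ for the norm of $L^l(\R^3)$, and $L^k_TL^l$ for $L^k(0,T;L^l)$. The nonhomogeneous and homogeneous Besov spaces are $B^s_{p,r}$ and $\dot B^s_{p,r}$; see \cite{BCD}. The projectors on divergence-free fields and on gradients are $\mathbb P$ and $\mathbb Q$. We set
\[
\B=(\Delta-1)^{-1},\quad \RR_{ij}=\partial_i\partial_j\Delta^{-1},\quad
\delta_yf=f(\cdot+y)-f,\quad \jy=1+|y|,\quad \tau=\min(t,1).
\]
Fix a radial $\chi\in C_c^\infty(|\xi|<2)$ with $0\le\chi\le1$ and $\chi=1$ for $|\xi|\le1$. Let $\dot\Delta_j=\chi(2^{-j}D)-\chi(2^{1-j}D)$, $f^\ell=\chi(D)f$ and $f^h=f-f^\ell$.

From now on $6\le p<\infty$, and
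\[
\gamma=\frac3{2p},\qquad\frac1\kappa=\frac12-\gamma,\qquad\text{so that } 2<\kappa<p .
\]
Let $\mathcal L$ be $\A$ or a positive multiple of $\Delta$, and put $\I_if(t)=\int_0^t\nabla^ie^{(t-s)\mathcal L}f(s)\,ds$. We use the following classical facts. The operator $\I_2$ is bounded on $L^k_TL^l$ for $1<k,l<\infty$, uniformly in $T$ (maximal regularity). If $\hat f$ is supported in $|\xi|\ge R\ge0$ and $1\le k\le l\le\infty$, then
\begin{equation}\label{heat}
\|\nabla^ie^{t\mathcal L}f\|_l\le Ct^{-\frac i2-\frac32(\frac1k-\frac1l)}e^{-cR^2t}\|f\|_k,
\end{equation}
with $C,c$ independent of $R$. The Hardy--Littlewood--Sobolev and Gagliardo--Nirenberg inequalities give
\begin{gather}
\Big\|\int_0^t(t-s)^{-\frac12-\gamma}f_1(s)f_2(s)\,ds\Big\|_{L^2(0,T)}\lesssim\|f_1\|_{L^\kappa(0,T)}\|f_2\|_{L^2(0,T)},\label{HLS}\\
\|\nabla f\|_{2l}^2\lesssim\|f\|_\infty\|\nabla^2f\|_l\qquad(1<l<\infty).\label{GN}
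\end{gather}
If $\mathcal M$ is the maximal operator and $f\in W^{1,1}_{loc}$ is continuous, then
\begin{equation}\label{max}
|f(x)-f(x')|\lesssim|x-x'|\big(\mathcal M\nabla f(x)+\mathcal M\nabla f(x')\big).
\end{equation}

Small scales will be measured by the following critical norms.

\begin{Definition}
We set $\omega_f(t)=\tau^{1/\kappa}\big(\|f(t)\|_p+\tau^{1/2}\|\nabla f(t)\|_p\big)$ and
\[
\|f\|_{K_T}=\sum_{k\in\{2,p\}}\Big(\int_0^T\big(t^{1/\kappa}\|f(t)\|_p\big)^k\frac{dt}t\Big)^{1/k},\qquad
\|f\|_{E_T}=\|(f,t\partial_tf,t\nabla^2f)\|_{K_T}.
\]
\end{Definition}

Note that $\|f\|_{L^\kappa_TL^p}\le\|f\|_{K_T}$, and that $\tau^{1/2}\|f\|_\infty\lesssim\omega_f$ by Morrey's inequality.

\begin{Lemma}\label{lK}
For $T\le3$,
\begin{gather}
\|e^{t\mathcal L}f\|_{K_T}\lesssim\|f\|_{B^{3/p-1}_{p,2}},\qquad
\|\I_2f\|_{K_T}\lesssim\|f\|_{K_T},\qquad
\|\I_1f\|_{K_T}\lesssim\|t^{1/2}f\|_{K_T},\label{K1}\\
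\|t^{1/2}\nabla f\|_{K_T}^2\lesssim\|f\|_{K_T}\|t\nabla^2f\|_{K_T},\qquad
\sup_{t\le T}\big(\omega_f(t)+t\|\nabla f(t)\|_\infty\big)\lesssim\|f\|_{E_T}.\label{K2}
\end{gather}
\end{Lemma}

\begin{proof}
Since $3/p-1=-2/\kappa$, the first bound is the description of Besov norms by the semigroup \cite{BCD}. A kernel $H(t,s)1_{s<t}$, homogeneous of degree $-1$, is bounded on $L^k(\R_+)$ if $\int_0^1|H(1,s)|s^{-1/k}ds<\infty$. Let $\alpha=1/\kappa-1/k$. By \eqref{heat}, the operators $t^\alpha\I_2t^{-\alpha}-\I_2$ and $t^\alpha\I_1t^{-\alpha-1/2}$ are dominated by the kernels
\[
|(t/s)^\alpha-1|(t-s)^{-1}\quad\text{and}\quad(t/s)^\alpha(t-s)^{-1/2}s^{-1/2}.
\]
Both satisfy the condition, because $1/\kappa<1/2$. This proves \eqref{K1}. The first bound in \eqref{K2} follows from $\|\nabla f\|_p^2\lesssim\|f\|_p\|\nabla^2f\|_p$. The second is the parabolic Sobolev embedding for $p>5$, rescaled to $(t/2,t)\times\R^3$.
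\end{proof}

\begin{Lemma}\label{lC}
For $t>0$ and $\rho\in L^\infty$,
\[
\|[f,\RR_{ij}](\rho f')\|_\infty+\|\RR_{ij}(ff')\|_\infty\lesssim(1+\|\rho\|_\infty)\,\tau^{-1}\omega_f\,\omega_{f'} .
\]
\end{Lemma}

\begin{proof}
Up to a multiple of the identity, $\RR_{ij}$ is a singular integral whose kernel is $O(|x|^{-3})$ and has mean zero on spheres. Split it at $|x|=\sqrt\tau$. For the near part use $|f(x)-f(x')|\lesssim|x-x'|^{1-2\gamma}\|\nabla f\|_p$, and for the far part use H\"older's inequality. The commutator is then at most
\[
C\tau^{1/2-\gamma}\|\nabla f\|_p\|\rho f'\|_\infty+C\tau^{-\gamma}\|f\|_\infty\|\rho f'\|_p .
\]
Likewise $\|\RR_{ij}(ff')\|_\infty\lesssim\|ff'\|_\infty+\tau^{1/2-\gamma}\|\nabla(ff')\|_p+\tau^{-\gamma}\|ff'\|_p$.
\end{proof}

Large scales will be measured by space-time norms. Put
\[
\|f\|_{\ell^nL^bL^l}=\Big(\sum_{i\ge0}\|f\|^n_{L^b(i,i+1;L^l)}\Big)^{1/n},\qquad
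\sfs(k;l,n)=\frac5k-1-\frac3l-\frac1n-\Big(\frac1l+\frac1n-\frac1k\Big)_+ .
\]

\begin{Definition}\label{adm}
Let $2\le\bar q\le q<\infty$, $2<r<\infty$, $2\le\bar r<\infty$ and $0<\sigma<1$. Set $1/k_0=1/q+1/\bar q$ and $\beta=1-2/r-2/\bar r$. These exponents are \emph{admissible} if
\[
k_0\ge2,\qquad\frac2r+\frac3q\ge1,\qquad\sfs(k_0;\bar q,\bar r)\ge\beta,\qquad\sfs(k_0;q,r)>\beta+\sigma .
\]
In that case $q\ge4$. We set $Y=\ell^rL^2L^q$, $\bar Y=\ell^{\bar r}L^2L^{\bar q}$ and
\[
[f]=\sup_{y\in\R^3}\jy^{-\sigma}\|\delta_yf\|_{\bar Y},\qquad\tn f=\|f\|_Y+[f].
\]
\end{Definition}

The main example is, for $3/4\le s<1$,
\begin{equation}\label{fam}
\frac1q=\frac23(1-s),\qquad\frac1r=\frac1{\bar q}=s-\frac12,\qquad\frac1{\bar r}=1-s,\qquad\sigma=3s-2 .
\end{equation}
Here $1/k_0=(2s+1)/6$, $\beta=\sfs(k_0;\bar q,\bar r)=0$ and $\sfs(k_0;q,r)=(8s-5)/3>\sigma$.

We have $L^rL^q\subset Y$ and $L^{\bar r}L^{\bar q}\subset\bar Y$. Convolution in time with an $L^1$ function is bounded on both spaces. Convolution in $x$ with a measure of total mass zero is an average of differences. Hence, for $\Lambda\ge1$,
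\begin{equation}\label{dif}
\|f-\chi(\Lambda D)f\|_{\bar Y}+\Lambda\|\nabla\chi(\Lambda D)f\|_{\bar Y}\lesssim\Lambda^\sigma[f].
\end{equation}
Conversely, $\sum_j2^{-j\sigma}\min(1,2^j|y|)\lesssim|y|^\sigma$. So if $f=\sum_j\dot\Delta_jf$, then
\begin{equation}\label{dif2}
[f]\lesssim\sup_j2^{j\sigma}\|\dot\Delta_jf\|_{\bar Y}.
\end{equation}

\section{Reformulation of the System and Main Results}

We use the notation
\begin{gather*}
a=\rho-1,\qquad m=\rho u,\qquad g=\nabla d,\qquad\pi=P(\rho)-P(1),\\
\Sigma=g\odot g-\tfrac12|g|^2I,\qquad N=|g|^2d-u\cdot\nabla d .
\end{gather*}
In the variables $U=(a,m,g)$, every nonlinear term is a derivative:
\begin{equation}\label{e2}
\begin{cases}
\partial_ta+\Dv m=0,\\
\partial_tm-\A m+\nabla a=-\A(au)-\Dv\big(m\otimes u+\Sigma+(\pi-a)I\big),\\
\partial_tg-\Delta g=\nabla N .
\end{cases}
\end{equation}
Let $S(t)$ be the semigroup of the left-hand side.

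The effective velocity and the effective flux are
\[
w=u-\nu^{-1}\nabla\B\pi,\qquad G=\nu\Dv u-\pi=\nu\Dv w+\B\pi .
\]
We put $V=(u,g)$ and $W=(w,g)$. Since $\A u-\nabla\pi=\A w+\nabla\B\pi$, we have
\begin{equation}\label{ew}
\begin{split}
\rho\partial_tw-\A w&=f_w:=\nabla\B\pi-\rho u\cdot\nabla u-\Dv\Sigma-\nu^{-1}\rho\nabla\B\partial_t\pi,\\
\partial_t\pi&=-\Dv(\pi u)+(\pi-\rho P'(\rho))\Dv u .
\end{split}
\end{equation}

\begin{Definition}
We denote by $\mathfrak B_T$ the set of $(\rho,u,d)$ such that $\rho>0$, the functions $\rho,\rho^{-1},d$ are bounded on $(0,T)\times\R^3$, $a\in L^\infty_TL^p$, and $\|W\|_{E_T}<\infty$. The equations \eqref{e1} and the data \eqref{ic} are understood in the sense of distributions.
\end{Definition}

Since $\|V-W\|_{W^{1,p}}\lesssim\|a\|_p$, Lemma \ref{lK} gives, for $T\le3$,
\begin{equation}\label{VW}
\|(V,t^{1/2}\nabla V)\|_{K_T}+\sup_{t\le T}\omega_V+\Big(\int_0^T\omega_V^2\frac{dt}t\Big)^{1/2}\lesssim\|W\|_{E_T}+\|a\|_{L^\infty_TL^p}.
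\end{equation}
In particular, $V\in L^\kappa_TL^p\cap L^2_TL^\infty\cap L^1_TW^{1,p}$.

The size of the data $U_0=(a_0,m_0,g_0)$ is measured at small and at large scales by
\begin{align*}
\mathcal C_{p_*,r_*}&=\|a_0\|_\infty+\|\B\Dv m_0\|_\infty+\|(m_0,g_0)\|_{B^{3/p_*-1}_{p_*,r_*}},\\
\mathcal N&=\|a_0^h\|_{\bar q}+\|(m_0,g_0)^h\|_{B^{-1}_{\bar q,2}}+\tn{S(t)U_0^\ell}.
\end{align*}
The first two terms of $\mathcal N$ have less than critical regularity and serve only to impose decay at infinity. By Besov embedding, $\mathcal C_{p,2}\lesssim\mathcal C_{p_*,r_*}$ if $p_*\le p$ and $r_*\le2$. The lower bound on $p$ in our main theorem is therefore no restriction.

\begin{Theorem}\label{MT}
Fix admissible exponents and $\max(6,q)\le p<\infty$. There are $\eta,\Gamma>0$ with the following property. If $|d_0|=1$ and
\[
\ep:=\mathcal C_{p,2}+\mathcal N\le\eta,
\]
then \eqref{e1}--\eqref{ic} has a global solution with $|d|=1$ which belongs to $\mathfrak B_T$ for all $T$ and satisfies
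\[
\sup_{t>0}\big(\|\rho(t)-1\|_\infty+\tau^{1/2}\|(u,\nabla d)(t)\|_\infty\big)+\|W\|_{E_1}+\tn U\le\Gamma\ep .
\]
For each $T$, it is the only solution in $\mathfrak B_T$.
\end{Theorem}

The quantity $\mathcal N$ is controlled by familiar norms.

\begin{Corollary}\label{cor}
Let $3/4\le s<1$ and take the exponents \eqref{fam}, so that $\bar q=2/(2s-1)$. Then
\begin{equation}\label{Nb}
\mathcal N\lesssim\|a_0^h\|_{\bar q}+\|(m_0,g_0)^h\|_{B^{-1}_{\bar q,2}}
+\|(a_0,\mathbb Qm_0)^\ell\|_{\dot B^s_{2,1}}+\|(\mathbb Pm_0,g_0)^\ell\|_{\dot B^{3/\bar q-1}_{\bar q,2}} .
\end{equation}
Consequently, for any $0\le s<1$, Theorem \ref{MT} applies whenever
\[
\|(a_0,\B\Dv m_0)\|_\infty+\|a_0^h\|_2+\|(a_0,\mathbb Qm_0)^\ell\|_{\dot H^s}+\|(\mathbb Pm_0,m_0^h,\nabla d_0)\|_{\dot H^{1/2}}
\]
is small enough.
\end{Corollary}

Condition \eqref{HWc} implies the last condition with $s=1/2$, since $\dot B^{3/2}_{2,1}$ acts on $\dot B^{1/2}_{2,1}$ by multiplication. The three-dimensional data of \cite{FZZ,GSY} are also covered; see Remark \ref{cmp}.

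Our second theorem shows that the indices in $\mathcal C_{p,2}$ are optimal. Regular solutions are defined at the beginning of Section 5.

\begin{Theorem}\label{ST}
Let $1\le p_*,r_*\le\infty$, with $p_*=\infty$ or $r_*>2$, and let $e_1=(1,0,0)$. For each of the following conditions there is a sequence of smooth data $(1,m_0^n,d_0^n)$ that satisfies it, has $|d_0^n|=1$, and equals $(1,0,e_1)$ outside the unit ball:
\begin{enumerate}
\item[(i)] $m_0^n=0$ and $\mathcal C_{p_*,r_*}+\mathcal N+\|d^n_0-e_1\|_\infty\to0$;
\item[(ii)] $d_0^n=e_1$ and $\mathcal C_{p_*,r_*}+\mathcal N\to0$;
\item[(iii)] $d_0^n=e_1$ and $\|m_0^n\|_{H^{1/2}}+\mathcal N\to0$.
\end{enumerate}
Each sequence has the following property. Given $T>0$ and $M>1$, for large $n$ there is no regular solution on $[0,T]$ with $M^{-1}\le\rho\le M$. Nor is there a solution in $\mathfrak B_T$ with $|\rho-1|\le\ep_0$, where $\ep_0>0$ depends only on $p,\mu,\nu,P$.
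\end{Theorem}

\begin{Remark}
We do not claim that the condition on $\mathcal N$ is optimal, and the case $s\ge1$ is left open. The value $s=1$ corresponds to the $L^2L^\infty$ Strichartz estimate for the wave equation, which fails in $\R^3$.
\end{Remark}

\section{Uniform Estimates for the Linearized System}

Write $S=S^{ac}+S^{par}$. Here $S^{ac}$ acts on $(a,\mathbb Qm)$, and $S^{par}$ is the heat flow of $(\mathbb Pm,g)$. In this section $R\ge1$ is fixed, and the constants may depend on it.

\begin{Lemma}\label{lS}
Let $2\le k\le l<\infty$, $2\le n<\infty$ and $2^j\le4R$. If $\hat f$ is supported in $2^{j-1}\le|\xi|\le2^{j+1}$, then
\[
\|e^{c4^jt}S^{ac}(t)f\|_{L^nL^l}\lesssim2^{j\sfs(k;l,n)}\|f\|_k,\qquad
\|e^{c4^jt}S^{par}(t)f\|_{L^nL^l}\lesssim2^{j(\frac3k-\frac3l-\frac2n)}\|f\|_k .
\]
\end{Lemma}

\begin{proof}
The second bound follows from \eqref{heat} and Bernstein's inequality. For the first, we claim that if $j=0$ and $T\ge1$, then
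\begin{equation}\label{wave}
\|e^{\pm it|D|}f\|_{L^n_TL^l}\lesssim T^\alpha\|f\|_k,\qquad\alpha=1-\frac2k+\Big(\frac1l+\frac1n-\frac1k\Big)_+ .
\end{equation}
By the Strichartz estimates \cite{BCD}, the frequency-localized wave group maps $L^2$ to $L^{n_1}L^{l_1}$ if $1/n_1+1/l_1\le1/2$ and $l_1<\infty$. Its kernel is $O\big((1+t)^{-1}(1+||x|-t|)^{-10}\big)$, so it maps $L^\infty$ to $L^\infty_TL^\infty$ with norm $O(T)$. Interpolation gives \eqref{wave} when $1/l+1/n\le1/k$. H\"older's inequality in time gives the other cases.

The acoustic eigenvalues are $-\nu|\xi|^2/2\pm i|\xi|(1-\nu^2|\xi|^2/4)^{1/2}$. For $|\xi|\le1/\nu$ they equal $\pm i|\xi|-|\xi|^2b_\pm(|\xi|)$, where $b_\pm$ is smooth and $\operatorname{Re}b_\pm=\nu/2$. In this region the spectral projectors are smooth functions of $(|\xi|,\xi/|\xi|)$. So for small $2^j$, as in \cite{GSY},
\[
S^{ac}(t)f=\sum_\pm M_j^\pm(t)*e^{\pm it|D|}f,\qquad\|M_j^\pm(t)\|_1\lesssim e^{-2c4^jt}.
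\]
After rescaling, \eqref{wave} bounds $e^{\pm it|D|}f$ in $L^n(0,J4^{-j};L^l)$ by $CJ^\alpha2^{j\sfs(k;l,n)}\|f\|_k$ for each integer $J\ge1$. Summing against $e^{-cJ}$ gives the result for these $j$.

Finitely many $j$ remain. For them the symbol of $S^{ac}(t)$ and its derivatives decay exponentially on the support of $\hat f$, because the eigenvalues have negative real part.
\end{proof}

\begin{Proposition}\label{pL}
Let $1/n_0=1/r+1/\bar r$. If $\hat F$ is supported in $|\xi|\le2R$, then
\[
\tn{\textstyle\int_0^tS(t-s)\partial_iF(s)\,ds}\lesssim\|F\|_{\ell^{r/2}L^1L^{q/2}}+\sup_y\jy^{-\sigma}\|\delta_yF\|_{\ell^{n_0}L^1L^{k_0}} .
\]
\end{Proposition}

\begin{proof}
Let the right-hand side be $1$, and put $F_j=\dot\Delta_jF$. As in \eqref{dif}, $\|F_j\|_{\ell^{n_0}L^1L^{k_0}}\lesssim2^{-j\sigma}$.

Let $(l,n)$ be $(q,r)$ or $(\bar q,\bar r)$, and let $S'$ be $S^{ac}$ or $S^{par}$. Denote by $s'$ the exponent that Lemma \ref{lS} gives for $S'$ with $k=k_0$. Cut $\R_+$ into consecutive intervals $J_\iota$ of length $\lceil4^{-j}\rceil$. By Minkowski's inequality,
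\[
\Big\|\int_0^tS'(t-s)\partial_iF_j\,ds\Big\|_{L^n(J_\iota;L^l)}
\lesssim2^{j(1+s')}\sum_{\iota'\le\iota}e^{-c(\iota-\iota')}\|F_j\|_{L^1(J_{\iota'};L^{k_0})}.
\]
H\"older's inequality over the unit intervals in $J_{\iota'}$ costs a factor $C4^{-j(1-1/n_0)}=C2^{-j(1+\beta)}$. Since $n\ge n_0$, we obtain
\[
\Big\|\int_0^tS'(t-s)\partial_iF_j\,ds\Big\|_{L^nL^l}\lesssim2^{j(s'-\beta-\sigma)}.
\]
For $(l,n)=(\bar q,\bar r)$, admissibility gives $s'\ge\beta$ for both semigroups, and \eqref{dif2} bounds the seminorm $[\,\cdot\,]$. For $(l,n)=(q,r)$ and $S'=S^{ac}$, we have $s'>\beta+\sigma$, so the blocks can be summed in $Y$.

It remains to bound the parabolic part in $Y$. We have
\[
\|S^{par}(t)\partial_iF(s)\|_q\lesssim(1+t)^{-\frac12-\frac3{2q}}\|F(s)\|_{q/2}\le(1+t)^{-1+\frac1r}\|F(s)\|_{q/2}.
\]
Since $r>2$, this kernel maps $\ell^{r/2}$ to $\ell^r$ by the discrete Hardy--Littlewood--Sobolev inequality.
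\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For the exponents \eqref{fam}, $\sfs(2;q,r)=s$ and $\sfs(2;\bar q,\bar r)=s-\sigma$. So Lemma \ref{lS} and \eqref{dif2} bound the acoustic part of $\tn{S(t)U_0^\ell}$. The parabolic part lies in $L^rL^q$, because $\dot B^{3/\bar q-1}_{\bar q,2}\subset\dot B^{-2/r}_{q,r}$. Its $j$-th block is $O(2^{-j(s-1/2)})$ in $\bar Y$, and $s-1/2\le\sigma$. This proves \eqref{Nb}. For the last assertion, apply \eqref{Nb} with an index in $(\max(s,3/4),1)$ and use Besov embeddings.
\end{proof}

\begin{Remark}\label{cmp}
The data of \cite{FZZ} in $\R^3$ are covered by \eqref{Nb} with $s=3/4$, $\bar q=4$. Indeed, they satisfy $a_0\in B^{3/4}_{4,1}$ and $u_0\in B^{-1/4}_{4,1}$, so $m_0-u_0=a_0u_0$ lies in $B^{-1/4}_{4,1}$ and has its low frequencies in $L^2$.

In \cite{GSY}, the data lie in $\dot B^{3/p_1}_{p_1,1}\times\dot B^{3/p_1-1}_{p_1,1}$ and $(a_0,m_0)^\ell\in\dot B^{7/k-3}_{k,1}$, where in particular $2\le k\le p_1\le2k$ and $p_1<6$. Take $\sigma=1/50$. Take $(q,r)=(\bar q,\bar r)$ equal to $(6,12/5)$ if $k\ge12/5$, and to $(24/5,16/3)$ otherwise. These exponents are admissible and $p_1\le q$. Both exponents of Lemma \ref{lS} with $(l,n)=(q,r)$ are at least $7/k-3$. Hence $\ep$ is small for these data as well.
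\end{Remark}

\section{Global Existence for Initial Data Near Equilibrium}

Fix a small $\ep_0\in(0,1/2)$, depending only on $p,\mu,\nu,P$, such that $P'>0$ on $[1-\ep_0,1+\ep_0]$. Let $\mathbb L=L^{\bar q}\cap L^p$. We call a solution \emph{regular} on $[0,T]$ if $\rho,\rho^{-1},d$ are bounded and
\[
U\in C([0,T];L^q),\qquad\nabla U\in C([0,T];\mathbb L),\qquad\partial_tV,\ \nabla^2V\in L^p(0,T;\mathbb L).
\]
We do not require $|d|=1$ here. Regular solutions belong to $\mathfrak B_T$, and $\nabla V$ is bounded and continuous.

\begin{Lemma}\label{lR}
Suppose that $\inf\rho_0>0$, $|d_0|\le1$, $U_0\in L^q$, and $\nabla^jU_0\in\mathbb L$ for all $j\ge1$. Then there is a unique maximal regular solution, defined on $[0,T^*)$, and
\begin{equation}\label{sph}
0\le1-|d(t)|^2\le\|1-|d_0|^2\|_\infty\exp\Big(2\int_0^t\|g\|_\infty^2ds\Big).
\end{equation}
If $T^*<\infty$, this solution does not belong to $\mathfrak B_{T^*}$.
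\end{Lemma}

\begin{proof}
Local existence follows from the standard iteration (cf.\ \cite{HWW}). Given $(u,d)$, one solves the continuity equation, and then the linear equations with operators $\rho\partial_t-\A$ and $\partial_t-\Delta$. The first has maximal regularity because $\rho$ is H\"older continuous \cite{DHP}. The forcing terms for $V$ are bounded in $L^\infty(0,T;\mathbb L)$; for $|g|^3$ use \eqref{GN}. So the iterates remain bounded for a time that depends only on $\inf\rho_0$, $\|U_0\|_q$, $\|\nabla a_0\|_{\mathbb L}$ and $\|\nabla V_0\|_{B^{1-2/p}_{l,p}}$, $l=\bar q,p$. The energy estimate for differences of $(\rho,u,d,g)$ in $L^2(\langle x\rangle^{-4}dx)$ gives convergence and uniqueness. Since
\[
(\partial_t+u\cdot\nabla-\Delta)(1-|d|^2)=2|g|^2(1-|d|^2),
\]
the maximum principle gives \eqref{sph}.

Suppose that $T^*<\infty$ and that the solution lies in $\mathfrak B_{T^*}$. On $(T^*/2,T^*)$ the function $\nabla W$ is bounded. From $u=w+\nu^{-1}\nabla\B\pi$ and the logarithmic estimate for singular integrals we get
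\[
\|\nabla u\|_\infty\lesssim\log(e+\|\nabla a\|_p),\qquad\|\nabla^2u\|_p\lesssim\|\nabla^2w\|_p+\|\nabla a\|_p .
\]
The continuity equation gives $\frac d{dt}\|\nabla a\|_l\lesssim\|\nabla u\|_\infty\|\nabla a\|_l+\|\nabla^2u\|_l$. Taking $l=p$, we find that $\|\nabla a\|_p$ stays bounded. Hence $V$ and $\nabla V$ are bounded, and $\partial_tV,\nabla^2V\in L^p_{T^*}L^p$. Taking $l=\bar q$ and using maximal regularity, we obtain
\[
\|\nabla(a,V)(t)\|_{\bar q}^p+\int_0^t\|(\partial_tV,\nabla^2V)\|_{\bar q}^p\,ds\lesssim1+\int_0^t\|\nabla(a,V)\|^p_{\bar q}\,ds .
\]
By Gronwall's lemma and the trace theorem, the norms that determine the existence time stay bounded up to $T^*$. This contradicts maximality.
\end{proof}

The next estimate covers unit time intervals and involves no derivative of the density.

\begin{Proposition}\label{pS}
Consider a regular solution on $[0,T]$, $T\le3$, with $|a|\le\ep_0$ and $|d|\le1$. If $A_0=\|(m_0,g_0)\|_{B^{3/p-1}_{p,2}}+\|a\|_{L^\infty_TL^p}$ is small enough, then $\|W\|_{E_T}\lesssim A_0$.
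\end{Proposition}

\begin{proof}
Let $A=A_0+\|W\|_{E_T}$. By \eqref{e2},
\[
u=e^{t\A}m_0-au-\int_0^te^{(t-s)\A}\big(\A(au)+\nabla\pi+\Dv(m\otimes u+\Sigma)\big)ds,\qquad g=e^{t\Delta}g_0+\I_1N .
\]
Estimates \eqref{K1} and \eqref{VW} give
\[
\|V\|_{K_T}\lesssim A_0+\ep_0\|u\|_{K_T}+\|t^{1/2}|V|^2\|_{K_T}\lesssim A_0+\ep_0\|u\|_{K_T}+A^2 .
\]
Thus $\|W\|_{K_T}\lesssim A_0+A^2$. Next, by \eqref{ew},
\[
(\partial_t-\A)(tw)=w-a\,t\partial_tw+tf_w,\qquad(\partial_t-\Delta)(tg)=g+t\nabla N,
\]
where
\[
\|(f_w,\nabla N)\|_p\lesssim\|a\|_p+\|V\|_{W^{1,p}}+\|V\|_\infty\|\nabla V\|_p+\|V\|^2_\infty\|V\|_p .
\]
We apply the bound for $\I_2$ and absorb $a\,t\partial_tw$. This gives
\[
\|(t\partial_tW,t\nabla^2W)\|_{K_T}\lesssim A_0+\|W\|_{K_T}+\|t^{1/2}\nabla W\|_{K_T}+A^2+A^3 .
\]
By \eqref{K2} and Young's inequality, $A\lesssim A_0+A^2+A^3$. The same holds on each $[0,T']\subset[0,T]$. Since $\|W\|_{E_{T'}}$ is continuous in $T'$ and vanishes at $0$, the result follows.
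\end{proof}

We now assume the hypotheses of Theorem \ref{MT}, except that only $|d_0|\le1$ is required. The kernel of $S(-t)\chi(D/2)$ is bounded in $L^1$ for $0\le t\le1$. Together with interpolation, this gives, for $\bar q\le l\le p$,
\begin{equation}\label{data}
\|U_0^\ell\|_q+\sup_y\jy^{-\sigma}\|\delta_yU_0^\ell\|_{\bar q}+\|a_0^h\|_l+\|(m_0,g_0)^h\|_{B^{-1}_{l,2}}\lesssim\ep .
\end{equation}
For a regular solution, put
\[
\mathcal X(T)=\|a\|_{L^\infty_T(L^p\cap L^\infty)}+\tn{U1_{(0,T)}} .
\]
Since $\partial_tU\in L^p_TL^{\bar q}$, the quantity $\jy^{-\sigma}\|\delta_yU(t)\|_{\bar q}$ is bounded for $t\le T$. So $\mathcal X$ is finite and continuous, and $\mathcal X(0)\lesssim\ep$.

\begin{Proposition}\label{pG}
There is $\ep_1>0$ such that $\Z:=\ep+\mathcal X(T)\le\ep_1$ implies $\mathcal X(T)\le C(\ep+\Z^2)$, with $C$ independent of $T$.
\end{Proposition}

\begin{proof}
All norms are taken over $(0,T)$. Let $R\ge2$ be a constant to be chosen, and put $f^L=\chi(D/R)f$ and $f^H=f-f^L$. Only the constants written $C_R$ depend on $R$.

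\smallskip
\textbf{Step 1: Nonlinear Terms.}
Each interval $(i,i+1)\subset(0,T)$ contains a time $t_i$ with $\|(m,g)(t_i)\|_q\le\Z$. Moreover $L^q\subset B^{3/p-1}_{p,2}$, because $3<q\le p$. We apply Proposition \ref{pS} starting from $0$ and from each $t_i$. By \eqref{VW},
\begin{equation}\label{om}
\sup_t\omega_V^2+\int_0^{\min(1,T)}\omega_V^2\frac{dt}t\lesssim\Z^2 .
\end{equation}
In particular, $U$ is $O(\Z)$ in $L^2(i,i+1;L^\infty)$ for each $i$, in $L^\kappa(0,1;L^p)$, and in $L^\infty(1,T;L^p)$. Also $\|m^\ell(t)\|_\infty\lesssim\Z$. For $t\le1$ this follows from \eqref{data} and $\|\partial_tm^\ell\|_\infty\lesssim\|a\|_p+\|V\|_p+\|V\|_\infty\|V\|_p$.

Let $(\Y,l,n)$ be either $(Y,q,r)$ or $(\bar Y,\bar q,\bar r)$. We claim that
\begin{equation}\label{cub}
\||m|\,\delta_ya\|_\Y\lesssim\Z^2\jy^\sigma,\qquad\||g|\,\delta_yd\|_\Y\lesssim\Z\jy^\sigma .
\end{equation}
This is clear for $\Y=Y$. For $\bar Y$, the first bound follows from $|m||\delta_ya|\le\|m^\ell\|_\infty|\delta_ya|+2\|a\|_\infty|m^h|$ and \eqref{dif}. For the second, let $\Lambda=\jy$, $d'=\chi(\Lambda D)d$ and $d''=d-d'$. Then $\|\nabla d'\|_\infty\lesssim\Lambda^{-1}$ and $\|d''\|_{\bar q}\lesssim\Lambda\|\nabla d''\|_{\bar q}$. Hence, by \eqref{GN},
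\[
\||g|\,\delta_yd\|_{\bar q}\lesssim\|\nabla d''\|_{\bar q}+\|\nabla d'\|_\infty\|d''\|_{\bar q}+\Lambda\|\nabla d'\|_{2\bar q}^2
\lesssim\|\nabla d''\|_{\bar q}+\Lambda\|\nabla^2d'\|_{\bar q}.
\]
Applying \eqref{dif} to $g$ proves \eqref{cub}.

We have $|\delta_yu|\lesssim|\delta_ym|+|m||\delta_ya|$, so \eqref{cub} gives
\begin{equation}\label{au}
\tn{au}\lesssim\Z^2 .
\end{equation}
Let $F$ be any of $au$, $m\otimes u$, $\Sigma$, $\pi-a$, $N$. With $\Phi_y=|\delta_yU|+|m||\delta_ya|+|g||\delta_yd|$, we have
\begin{equation}\label{F}
|F|\lesssim|U|^2,\qquad|\delta_yF|\lesssim\big(|U|+|U(\cdot+y)|\big)\Phi_y,\qquad\|\Phi_y\|_\Y\lesssim\Z\jy^\sigma .
\end{equation}
The function $\Phi(t)=\int\jy^{-5}\|\Phi_y(t)\|_l\,dy$ is therefore $O(\Z)$ in $\ell^nL^2$. Writing $f^H$ and $\nabla f^L$ as averages of differences, we get
\begin{equation}\label{FH}
\|(U^H,\nabla U^L)\|_l\le C_R\Phi,\qquad\|(F^H,\nabla F^L)\|_{l_b}\le C_R\|U\|_b\,\Phi,
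\end{equation}
where $b\in\{p,\infty\}$ and $1/l_b=1/l+1/b$.

\smallskip
\textbf{Step 2: Low Frequencies.}
Apply $\chi(D/R)$ to \eqref{e2}. The source is a sum of first derivatives of the terms $F$, convolved with Schwartz functions. By \eqref{F} and H\"older's inequality, the right-hand side in Proposition \ref{pL} is at most $C_R\Z^2$. Lemma \ref{lS} with $k=\bar q$ bounds the evolution of $U_0^L-U_0^\ell$. This controls $\tn{U^L}$. Using also $\partial_ta^L=-\Dv m^L$ on unit intervals, \eqref{data} and Bernstein's inequality, we obtain
\begin{equation}\label{low}
\tn{U^L}+\|a^L\|_{L^\infty(L^p\cap L^\infty)}\le C_R(\ep+\Z^2).
\end{equation}

\smallskip
\textbf{Step 3: High Frequencies.}
We use Duhamel's formula for $(m,g)^H$, treating $\nabla a^H$ as a source. There are four contributions to the norm in $\Y$.
\begin{itemize}
\item The free evolution is $O(\ep)$ in $L^2L^l\subset\Y$, by \eqref{data}.
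\item On functions with spectrum in $|\xi|\ge R$, the operator $\I_2$ is bounded on $\Y$. This follows from maximal regularity for neighboring unit intervals and from \eqref{heat} for the others. By \eqref{au}, $\A(au)^H$ contributes at most $C_R\Z^2$.
\item By \eqref{heat}, $\nabla a^H$ contributes at most $CR^{-1}\|a^H\|_\Y$.
\item By \eqref{heat} and \eqref{FH}, the other terms are bounded in $L^l$ by
\[
C_R\int_0^t(t-s)^{-1/2-\gamma}e^{-c(t-s)}\|U(s)\|_p\Phi(s)\,ds .
\]
We use \eqref{HLS} for $s<1$, and the integrability of the kernel for $s>1$.
\end{itemize}
Altogether,
\begin{equation}\label{high}
\|(m,g)^H\|_\Y\le C_R(\ep+\Z^2)+CR^{-1}\|a^H\|_\Y .
\end{equation}

\smallskip
\textbf{Step 4: Damping of the Density.}
Set
\[
\varphi=\Delta^{-1}\Dv m^H,\qquad\theta=\nu\log(\rho/\rho^L)+\varphi .
\]
Since $\|a^L\|_\infty\lesssim\|a\|_\infty$, we have $\log(\rho/\rho^L)=a^H(1+O(\|a\|_\infty))$. Hence $|a^H|\lesssim|\theta|+|\varphi|$. The momentum equation gives
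\begin{equation}\label{phi}
\partial_t\varphi=\nu\Dv u^H-\pi^H-\RR_{ij}(u_im_j+\Sigma_{ij})^H,\qquad\Dv u^H=\Delta\varphi-\Dv(au)^H .
\end{equation}
With $D_t=\partial_t+u\cdot\nabla$, we have $D_t\log\rho=-\Dv u$ and $D_t\rho^L=u\cdot\nabla a^L-\Dv m^L$. Therefore $D_t\theta+\theta/\nu=\varphi/\nu+H_1+H_2$, where
\begin{align*}
H_1&=u_i\RR_{ij}m_j^H-\RR_{ij}(u_im_j+\Sigma_{ij})^H,\\
H_2&=\nu\Dv(au)^L-\nu\,\frac{u\cdot\nabla a^L+a^L\Dv m^L}{\rho^L}-(\pi-a)^H+\log\frac\rho{\rho^L}-a^H .
\end{align*}
The Jacobian of the flow of $u$ is a quotient of two values of the density. So for every $1\le b\le\infty$,
\begin{equation}\label{th}
\|\theta(t)\|_b\lesssim e^{-t/\nu}\|\theta(0)\|_b+\int_0^te^{-(t-s)/\nu}\|(\varphi,H_1,H_2)(s)\|_b\,ds .
\end{equation}

For $\bar q\le b\le\infty$ we have $\|(\varphi,\theta)(0)\|_b\le C_R\ep$. When $b=\bar q$, this follows from $B^0_{\bar q,2}\subset L^{\bar q}$. When $b=\infty$, it follows because $(1-\chi(\xi/R))(1+|\xi|^{-2})$ is the Fourier transform of a finite measure.

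By \eqref{FH}, $\|(H_1,H_2)\|_l\le C_R\|U\|_\infty\Phi$, which is at most $C_R\Z^2$ in $\ell^nL^1$. Also $\|\varphi\|_l\lesssim R^{-1}\|m^H\|_l$. Thus \eqref{th} gives
\begin{equation}\label{aH}
\|a^H\|_\Y\le C_R(\ep+\Z^2)+CR^{-1}\|m^H\|_\Y .
\end{equation}

\smallskip
\textbf{Step 5: Uniform Bound on the Density.}
Let $b\in\{p,\infty\}$. By \eqref{om},
\[
\|au\|_b\lesssim\Z^2\tau^{-1/2},\qquad\|m\otimes u+\Sigma\|_p\lesssim\Z^2\tau^{\gamma-1}.
\]
Regard \eqref{phi} as a heat equation for $\varphi$ and use \eqref{heat}. The integrals $\int_0^t(t-s)^{-1/2}s^{-1/2}ds$ and $\int_0^t(t-s)^{-\gamma}s^{\gamma-1}ds$ are finite constants. Hence
\[
\|\varphi\|_{L^\infty L^b}\le C_R(\ep+\Z^2)+CR^{-2}\|a\|_{L^\infty L^b}.
\]
Clearly $\|H_2\|_b\le C_R\Z^2\tau^{-1/2}$ and $\|H_1\|_p\lesssim\|V\|_\infty\|V\|_p$. Moreover $H_1$ differs from $[u_i,\RR_{ij}]m_j-\RR_{ij}\Sigma_{ij}$ by terms that are at most $C_R\|V\|_\infty\|V\|_p$ in $L^\infty$. So Lemma \ref{lC} gives $\|H_1\|_b\le C_R\omega_V^2/\tau$. By \eqref{om}, this is integrable at $t=0$; here the summation index $2$ is essential. From \eqref{th} and \eqref{low},
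\begin{equation}\label{ainf}
\|a\|_{L^\infty L^b}\le C_R(\ep+\Z^2)+CR^{-2}\|a\|_{L^\infty L^b}.
\end{equation}

Finally, fix $R$ so large that the last terms in \eqref{high}, \eqref{aH} and \eqref{ainf} can be absorbed. Since $[U^H]\le2\|U^H\|_{\bar Y}$, these bounds and \eqref{low} prove the proposition.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{MT}]
Let $(\rho^n_0,m_0^n,d_0^n)=e^{\Delta/n}(\rho_0,m_0,d_0)$. This does not increase $\ep$, and Lemma \ref{lR} applies by \eqref{data}. For small $\eta$, Proposition \ref{pG} and the continuity of $\mathcal X$ give $\mathcal X(T)\lesssim\ep$ for all $T<T^*$. Proposition \ref{pS}, applied as in Step 1, then bounds $\|W^n\|_{E_T}$ uniformly in $n$, for $T$ in bounded sets. By Lemma \ref{lR}, $T^*=\infty$.

By \eqref{ew}, $\B\pi^n$ is bounded in $W^{2,p}$ and $\partial_t\B\pi^n$ is bounded in $W^{1,p}$, locally uniformly in $t>0$. So along a subsequence, $V^n$, $d^n$ and $G^n$ converge locally uniformly in $(0,\infty)\times\R^3$, and $\rho^n\rightharpoonup\rho$ weakly-$*$. By \eqref{om},
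\begin{equation}\label{ui}
\|V^n\|_{W^{1,p}}+\||V^n|^2\|_p\lesssim\tau^{\gamma-1},
\end{equation}
so nothing concentrates at $t=0$.

To prove strong convergence of the density we use Lions' argument \cite{Li}. The limit $\rho$ solves the continuity equation with datum $\rho_0$. It is renormalized by \cite{DL}, since it is bounded and $u\in L^1_TW^{1,p}$. Denote weak limits by bars. The bounded function $\mathsf D=\overline{\rho\log\rho}-\rho\log\rho\ge0$ has zero initial value. Since $G^n$ converges strongly and $P$ is increasing,
\[
\partial_t\mathsf D+\Dv(\mathsf Du)=-\nu^{-1}\big(\overline{\rho\pi}-\rho\overline\pi\big)\le0 .
\]
Testing with $e^{-|x|}$ and using $u\in L^1_TL^\infty$, we find $\mathsf D=0$. Hence $\rho^n\to\rho$ a.e.\ along a subsequence. By \eqref{ui} the limit solves \eqref{e1}--\eqref{ic}, and it inherits the uniform bounds.

Finally, since $|d_0|=1$ and $g_0\in B^{-1}_{\infty,2}$,
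\[
1-|d_0^n|^2=2\int_0^{1/n}e^{(1/n-s)\Delta}|e^{s\Delta}g_0|^2ds\le2\int_0^{1/n}\|e^{s\Delta}g_0\|_\infty^2ds\to0 .
\]
Then \eqref{sph} and \eqref{om} give $|d|=1$.
\end{proof}

\section{Uniqueness}

The following statement completes the proof of Theorem \ref{MT}.

\begin{Proposition}\label{pU}
Two solutions $(\rho_i,u_i,d_i)\in\mathfrak B_T$, $i=1,2$, with the same data coincide if $|\rho_1-1|\le\ep_0$.
\end{Proposition}

The flows need not be Lipschitz, so the proof never differentiates them in space.

\begin{Lemma}\label{lF}
A solution in $\mathfrak B_T$ has a unique flow $X$ starting at time $0$. Each $X(t)$ is a homeomorphism that carries $\rho_0\,dx$ to $\rho(t)\,dx$, and
\begin{equation}\label{lag}
\log\rho(t)\circ X(t)=\log\rho_0-\int_0^t(\Dv u)\circ X\,ds .
\end{equation}
\end{Lemma}

\begin{proof}
Since $\|u\|_\infty\lesssim t^{-1/2}$, trajectories exist and move by $O(\sqrt t)$. The field $\nabla\B\pi$ has modulus of continuity $C\Theta$, where $\Theta(s)=s\log(e+1/s)$. By \eqref{K2}, $t\|\nabla w\|_\infty\to0$ as $t\to0$.

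Write the distance between two trajectories from the same point as $t^{1/4}f(t)$. Then $f(0+)=0$, and $f'\lesssim\log(e+1/t)\Theta(f)$ for small $t$. Osgood's lemma gives $f=0$. For positive times it gives both forward and backward uniqueness. So $X(t)$ is a homeomorphism.

On $[s,t]$ with $s>0$, $\Dv u$ is bounded. By \cite{DL}, $X(t)\circ X(s)^{-1}$ carries $\rho(s)\,dx$ to $\rho(t)\,dx$, and \eqref{lag} holds between the times $s$ and $t$. As $s\to0$, we have $X(s)\to\mathrm{id}$ uniformly and $\rho(s)\rightharpoonup\rho_0$. This gives the assertion on measures. Since $\Dv u\in L^1_TL^p$, the function $\rho(s)\circ X(s)$ has a strong limit $\rho_*$. Letting $s\to0$ in
\[
\int\phi\,dx=\int\phi(X(s))\,\frac{\rho_0}{\rho(s)\circ X(s)}\,dx,\qquad\phi\in C_c(\R^3),
\]
shows that $\rho_*=\rho_0$.
\end{proof}

In particular, composition with $X(t)^{\pm1}$ is bounded on every $L^l$. By mollification, the chain rule along $X$ holds for functions that are locally $W^{1,1}$ in $(t,x)$ for $t>0$. By \eqref{ew}, $u$ is such a function.

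\begin{proof}[Proof of Proposition \ref{pU}]
A solution in $\mathfrak B_T$ restarted at $t_0$ belongs to $\mathfrak B_{T-t_0}$. So it suffices to prove uniqueness for a short time, and we take $T\le1$ small. Constants may depend on the two solutions, and $o(1)$ refers to $T\to0$.

\smallskip
\textbf{Step 1: Comparison of the Flows.}
The map $\Psi=X_2\circ X_1^{-1}$ carries $\rho_1dx$ to $\rho_2dx$. Define
\[
v=u_1-u_2\circ\Psi,\qquad\tilde v=u_2\circ\Psi-u_2,\qquad z=\rho_1v,\qquad b=\log\rho_1-\log\rho_2\circ\Psi,
\]
and $D(t)=\int_0^t\|v\|_p\,ds$. Then $u_1-u_2=v+\tilde v$. Since $\partial_t(X_1-X_2)=v\circ X_1$, we have $\|\Psi-\mathrm{id}\|_p\lesssim D$. Put $\dot u_i=\partial_tu_i+u_i\cdot\nabla u_i$ and
\[
\mathsf y=\|(v,\tilde v,g_1-g_2)\|_p+D/t,\qquad\mathsf n=\|(V_1,V_2,t\dot u_2,t\nabla G_2)\|_p .
\]
By Hardy's inequality, $\mathsf y\in L^2(0,T)$. Since $\rho_2\dot u_2=\A w_2+\nabla\B\pi_2-\Dv\Sigma_2$, we have $\mathsf n\in L^\kappa(0,T)$. We write $|\cdot|_t$ for the norm of $L^2(0,t)$, and $\|\cdot\|_*$ for the norm of $L^p+L^{p/2}$.

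For a test function $\phi$,
\[
\int(\rho_1f\circ\Psi-\rho_2f)\phi\,dx=\int\rho_1\,(f\circ\Psi)\,(\phi-\phi\circ\Psi)\,dx .
\]
By \eqref{max} and duality it follows that, for $k\in\{p,\infty\}$,
\begin{equation}\label{E}
\rho_1f\circ\Psi-\rho_2f=\Dv F[f],\qquad\|F[f]\|_l\lesssim\|f\|_kD,\qquad\frac1l=\frac1k+\frac1p .
\end{equation}
Taking $f=P(\rho_2)/\rho_2$, we get
\begin{equation}\label{dpi}
\pi_1-\pi_2=F_0+\Dv F_1,\qquad|F_0|\lesssim|b|,\qquad\|F_1\|_p\lesssim D .
\end{equation}
The chain rule gives $\partial_tz+\Dv(z\otimes u_1)=\rho_1(\dot u_1-\dot u_2\circ\Psi)$. Using \eqref{E} with $f=\dot u_2$ and the two momentum equations, we obtain
\begin{equation}\label{ez}
\partial_tz+\Dv F_2=\A(v+\tilde v)-\nabla(\pi_1-\pi_2),
\end{equation}
where $F_2=z\otimes u_1+\Sigma_1-\Sigma_2+F[\dot u_2]$ satisfies $\|F_2\|_{p/2}\lesssim\mathsf n\mathsf y$. Moreover $z(0)=0$. Indeed, $z=m_1-m_2-\Dv F[u_2]$ and $\|F[u_2]\|_p\lesssim t^{-1/2}D\to0$ as $t\to0$.

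\smallskip
\textbf{Step 2: The Density.}
Let $\zeta=\B\Dv z$. Taking the divergence of \eqref{ez} and applying $\B$, we find
\[
G_1-G_2=\partial_t\zeta+\B\Dv\Dv F_2-\B(G_1-G_2).
\]
Let $D_t$ be the derivative along $X_1$. By \eqref{lag}, $\nu D_tb=-(G_1+\pi_1)+(G_2+\pi_2)\circ\Psi$. Hence
\[
D_t(\nu b+\zeta)=u_1\cdot\nabla\zeta-\B\Dv\Dv F_2+\B(G_1-G_2)+(G_2\circ\Psi-G_2)-(\pi_1-\pi_2\circ\Psi).
\]
The first, second and fourth terms are $O(\mathsf n\mathsf y)$ in $L^{p/2}$; for the fourth we use \eqref{max}. By \eqref{dpi}, the third is $O(\mathsf y+\|b\|_*)$ in $L^p+L^{p/2}$. The last is $O(|b|)$. Since $b$ and $\zeta$ vanish at $t=0$,
\[
\|b(t)\|_*\lesssim\|v(t)\|_p+\int_0^t\big((1+\mathsf n)\mathsf y+\|b\|_*\big)ds .
\]
Gronwall's lemma gives $\big|\|b\|_*\big|_t\lesssim|\mathsf y|_t$.

\smallskip
\textbf{Step 3: The Velocity and the Director.}
We rewrite \eqref{ez} as
\[
\partial_tz-\A z=\A(\tilde v-a_1v)-\nabla\Dv F_1-\nabla F_0-\Dv F_2 .
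\]
For the first two terms we use maximal regularity in $L^2_tL^p$. The contribution of $a_1v$ is absorbed, because $|a_1|\le\ep_0$ and the constant depends only on $p,\mu,\nu$. For the last two terms we use \eqref{heat}, \eqref{HLS} and Step 2. The result is
\begin{equation}\label{u1}
\|v\|_{L^2_tL^p}\le C\|\tilde v\|_{L^2_tL^p}+o(1)|\mathsf y|_t .
\end{equation}
Next, $(\partial_t-\Delta)(d_1-d_2)=N_1-N_2\in L^1_TL^p$, and
\[
|N_1-N_2|\lesssim(|V_1|+|V_2|)\big(|V_1-V_2|+|g_2||d_1-d_2|\big).
\]
Since $\|V_i\|_{L^2_TL^\infty}=o(1)$, we first get $\|d_1-d_2\|_{L^\infty_tL^p}\lesssim|\mathsf y|_t$. Estimating $N_1-N_2$ in $L^{p/2}$ and using \eqref{HLS}, we then get
\begin{equation}\label{u2}
\|g_1-g_2\|_{L^2_tL^p}\le o(1)|\mathsf y|_t .
\end{equation}

\smallskip
\textbf{Step 4: The Logarithmic Loss.}
To bound $\tilde v$, split $u_2=w_2+\nu^{-1}\nabla\B\pi_2$. For $j\ge2$, the Calder\'on--Zygmund inequality gives $\|\mathcal M\nabla^2\B\pi_2\|_{jp}\lesssim j$. Since $\Psi-\mathrm{id}$ is bounded, its norm in $L^{jp/(j-1)}$ is $O(D^{1-1/j})$. Also $D^{1-1/j}\le e(D+e^{-j})$. So by \eqref{max},
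\[
\|\tilde v\|_p\le C\|\nabla w_2\|_\infty D+CjD^{1-1/j}\le o(1)\,\mathsf y+Cj(D+e^{-j}).
\]
We combine this with \eqref{u1}, \eqref{u2} and Hardy's inequality. For small $T$ we obtain
\begin{equation}\label{fin}
|D'|_t\le|\mathsf y|_t\le C_1j\,|D+e^{-j}|_t\qquad(t\le T,\ j\ge2),
\end{equation}
where $T$ and $C_1$ do not depend on $j$.

On $(0,T)$, the function $e^{-2\Lambda s}$ is a positive superposition of the functions $1_{(0,t)}(s)$, $t\le T$. So \eqref{fin} remains true with the weight $e^{-\Lambda s}$. Moreover $|e^{-\Lambda s}D|_T\le\Lambda^{-1}|e^{-\Lambda s}D'|_T$. Choosing $\Lambda=2C_1j$, we get
\[
|D'|_t\le2C_1j\,e^{(2C_1t-1)j}.
\]
Letting $j\to\infty$ gives $D=0$ for $t<\min(T,1/(2C_1))$. For these times $\Psi=\mathrm{id}$, so $\rho_1=\rho_2$. By \eqref{fin}, $\mathsf y=0$, so $u_1=u_2$ and $d_1=d_2$.
\end{proof}

\section{Optimality of the Critical Spaces}

We prove Theorem \ref{ST} with data of the form
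\[
\rho_0=1,\qquad m_0=\nabla\psi_1,\qquad d_0=(\cos\psi_2,\sin\psi_2,0),
\]
where $\psi_1,\psi_2$ are smooth, radial and supported in the unit ball.

It suffices to treat regular solutions. Indeed, a solution in $\mathfrak B_T$ with $|a|\le\ep_0$ agrees with the maximal regular solution by Proposition \ref{pU}, and then $T^*>T$ by Lemma \ref{lR}.

So let a regular solution on $[0,T]$ satisfy $M^{-1}\le\rho\le M$. Constants may depend on $M$ and $T$, but not on the data. In this section $r=|x|$. By uniqueness, $\rho$ and $d$ are radial functions, and $u$ and $m$ are radial fields, which we identify with their radial components. The Lipschitz function $V$ vanishes at $r=0$. Set
\[
\alpha(t)=(1-t/T)^2,\qquad I=\int_0^T\!\!\int_0^\infty\alpha\,e^{-r^2}\big(\rho u^2+|g|^2\big)\frac{dr}r\,dt<\infty .
\]

\smallskip
\textbf{Step 1: Upper Bound.}
The momentum equation reads
\[
\partial_tm+\partial_r\big(\rho u^2+\tfrac12|g|^2\big)+\frac2r\big(\rho u^2+|g|^2\big)=\partial_rG .
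\]
Multiply it by $\alpha e^{-r^2}$ and integrate with respect to $dr\,dt$. This is allowed because $|x|^{-2}\in L^{p'}_{loc}$. After an integration by parts, the second term is nonnegative. The right-hand side becomes
\[
-\int_0^T\alpha\,G(t,0)\,dt+\int_0^T\!\!\int_0^\infty\alpha\,e^{-r^2}\big(\nu(2+4r^2)u-2r\pi\big)dr\,dt .
\]
Since $G(t,0)=-\nu\partial_t\log\rho(t,0)-\pi(t,0)$, the first integral is $O(1)$. By the Cauchy--Schwarz inequality, the second is $O(1+I^{1/2})$. So is $\iint\alpha'e^{-r^2}m\,dr\,dt$, because $|\alpha'|\lesssim\alpha^{1/2}$. Hence $2I\le\int_0^\infty e^{-r^2}\psi_1'\,dr+C(1+I^{1/2})$, and therefore
\begin{equation}\label{up}
I+\psi_1(0)\le C(1+\|\psi_1\|_2).
\end{equation}

\smallskip
\textbf{Step 2: Lower Bound.}
Let $J=(r_0,r_0+\ell)\subset(0,1)$, with $\ell\le r_0$ and $\ell^2\le T/2$. Fix $\zeta\in C_c^\infty(0,1)$, and put
\[
\zeta_J(r)=\zeta\Big(\frac{r-r_0}\ell\Big),\qquad\mathsf e_J=\frac1\ell\int_0^{\ell^2}\!\!\int_J|V|^2dr\,dt .
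\]
Test the equations for $m$ and $g$ against $\zeta_J(r)x/r^3$, multiplied by a cutoff in time at scale $\ell^2$. Moving all derivatives onto the test function gives
\begin{equation}\label{lo}
\Big|\int_J(\psi_1',\partial_rd_0)\zeta_J\,dr\Big|
\lesssim\int_0^{\ell^2}\!\!\int_J\Big(\frac{|V|}{\ell^2}+\frac{|V|^2+1}\ell\Big)dr\,dt
\lesssim\mathsf e_J^{1/2}+\mathsf e_J+\ell^2 .
\end{equation}
Suppose that the left-hand side is at least $c\delta$ for each $J$ in a disjoint family, where $\ell^2\ll\delta\le1$. Then $\mathsf e_J\gtrsim\delta^2$, and so
\begin{equation}\label{lo2}
I\gtrsim\delta^2\sum_J\ell/r_0 .
\end{equation}

\smallskip
\textbf{Step 3: Choice of the Data.}
We take $(\psi_1,\psi_2)=(0,\psi)$ for (i), and $(\psi_1,\psi_2)=(\psi,0)$ for (ii) and (iii). For $\phi\in C_c^\infty$ and $1\le l\le\infty$, we have $2^{3i/l}\|\dot\Delta_i(\phi(2^j\cdot))\|_l\lesssim2^{-|i-j|}$. Hence
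\begin{equation}\label{at}
\Big\|\sum_{j=n}^{2n}\phi(2^j\cdot)\Big\|_{B^{3/l}_{l,k}}\lesssim n^{1/k}\qquad(1\le k\le\infty),
\end{equation}
uniformly for $\phi$ in a bounded subset of $C_c^\infty$.

\emph{The case $r_*>2$.} Fix $0\ne\phi\in C_c^\infty(1,2)$, and let
\[
\psi=\delta\sum_{j=n}^{2n}\phi(2^jr),\qquad\delta=n^{-1/2}\log n .
\]
The supports are disjoint, so \eqref{at} applies to both $\psi/\delta$ and $(e^{i\psi}-1)/\delta$. Also $\|\B\Delta\psi\|_\infty\le2\|\psi\|_\infty$. Thus $\mathcal C_{p_*,r_*}\lesssim\delta n^{1/r_*}\to0$.

Take $J=(2^{-j},2^{1-j})$ for $n\le j\le2n$, and $\zeta=\phi'(1+\cdot)$. Since $\psi'\zeta_J\ge0$ and $\cos\psi\ge1/2$, the left-hand side of \eqref{lo} is at least $c\delta$ in both (i) and (ii). By \eqref{lo2}, $I\gtrsim n\delta^2\to\infty$. This contradicts \eqref{up}.

\emph{The case $p_*=\infty$.} Let
\[
\psi=\delta\,\chi(2x)\cos(nr),\qquad\delta=(\log n)^{-1/3}.
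\]
For $c\ge0$ we have $(\Delta+c^2)^2\cos(cr)=0$. So $\cos(cr)$ has its spectrum on a sphere, and it is bounded in $B^0_{\infty,1}$ uniformly in $c$. The same bound holds for the powers $\cos^j(nr)$, which are convex combinations of such functions. Multiplication by $\chi(2x)^j$ maps $B^0_{\infty,1}$ to $B^0_{l,1}$ with norm $O(j)$. Expanding the exponential, we get $\|(\psi,e^{i\psi}-1)\|_{B^0_{l,1}}\lesssim\delta$ for $1\le l\le\infty$. Thus $\mathcal C_{\infty,1}\lesssim\delta\to0$.

Let $\ell$ be the period of $\cos(nr)$. Take all intervals $J=(i\ell,(i+1)\ell)\subset(0,1/2)$ with $i\ge1$. Take $\zeta(s)=-\zeta_0(s)\sin(n\ell s)$, where $0\le\zeta_0\in C_c^\infty(0,1)$ and $\zeta_0\ne0$; this function does not depend on $n$. As before, \eqref{lo2} applies and gives $I\gtrsim\delta^2\log n\to\infty$. This contradicts \eqref{up}.

\emph{Case} (iii). Let $\psi=\delta\sum_{j=n}^{2n}\chi(2^jx)$ with $\delta=n^{-2/3}$. By \eqref{at}, $\|\psi\|_{H^{3/2}}\lesssim n^{-1/6}$, while $\psi(0)\ge n^{1/3}$. This again contradicts \eqref{up}.

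It remains to check that $\mathcal N\to0$. In every case $(m_0,g_0)$ is the gradient of a function of size $O(\delta)$ in $B^0_{\bar q,1}\cap L^1$. This bounds the high-frequency terms of $\mathcal N$, and it gives $\|\dot\Delta_jU_0\|_2\lesssim\delta2^{5j/2}$. The exponents in Lemma \ref{lS} with $k=2$ are at least $-1$, so $\tn{S(t)U_0^\ell}\lesssim\delta$. Theorem \ref{ST} is proved. \qed

\end{document}
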